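\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dq}{\mathcal{D}_q}
\newcommand{\sq}{\mathcal{S}_q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Characterization of Askey-Wilson polynomials\\ from infinitely many degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that if the monic polynomials $\{P_n\}_{n=0}^\infty$ are orthogonal with respect to a positive weight on a bounded interval and satisfy
$$\pi_n(x)\dq^2P_n(x)=\sum_{j=-2}^{2}a_{n,n+j}P_{n+j}(x)$$
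for infinitely many $n$, however sparse, then they are Askey-Wilson polynomials. Here $\dq$ is the Askey-Wilson operator and the nonzero polynomial $\pi_n$ may depend on $n$. The same holds for $\dq^k$ and $2k+1$ terms. The statement is false if a point mass or an unbounded interval is allowed. For an arbitrary measure of bounded support and a fixed $\pi$, infinitely many pairs of consecutive degrees suffice. We use the method to find explicitly all measures of bounded support with a structure relation of any order and length and, for each given $\pi$ and length, all positive weights on a bounded interval that satisfy the relation in a conjecture of Ismail.
\end{abstract}

\section{Introduction}
Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments. Its monic orthogonal polynomials $\{P_n\}_{n=0}^\infty$ are defined by $\deg P_n=n$ and
\[\int P_m(x)P_n(x)\,d\mu(x)=d_n\delta_{m,n},\qquad d_n>0,\]
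and they obey a recurrence
\begin{equation}\label{ttrr}
P_{n+1}=(x-a_n)P_n-b_nP_{n-1},\qquad a_n\in\mathbb R,\quad b_n=d_n/d_{n-1}.
\end{equation}
By a \emph{positive weight} on an interval we mean a function $w$ that is positive almost everywhere on the interval and zero outside it.

Askey asked which orthogonal polynomials have a structure relation
\[\pi(x)\frac{d}{dx}P_n(x)=\sum_{j=-r}^{s}a_{n,n+j}P_{n+j}(x)\]
with a fixed polynomial $\pi$. Al-Salam and Chihara \cite{AC} showed that $r=s=1$ leads to the classical families. The general case has two kinds of answer. Maroni \cite{Mar} characterized the moment functionals by a Pearson equation, while Bonan, Lubinsky and Nevai \cite{BLN} described the positive measures themselves.

The same question can be asked for the Askey-Wilson operator \cite{AW}. With $0<q<1$, $x(z)=(z+z^{-1})/2$ and $\breve f(z)=f(x(z))$, this is
\[(\dq f)(x(z))=\frac{\breve f(q^{1/2}z)-\breve f(q^{-1/2}z)}{x(q^{1/2}z)-x(q^{-1/2}z)}.\]
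Write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b,\dots;q)_n=(a;q)_n(b;q)_n\cdots$. An \emph{Askey-Wilson weight} is a positive multiple of
\begin{equation}\label{aw}
w(x;a,b,c,d)=\frac{1}{\sqrt{1-x^2}}\left|\frac{(e^{2i\theta};q)_\infty}{(ae^{i\theta},be^{i\theta},ce^{i\theta},de^{i\theta};q)_\infty}\right|^2,\qquad x=\cos\theta,
\end{equation}
on $(-1,1)$. The parameters are real or in conjugate pairs and have modulus less than $1$, except that each of $1$ and $-1$ may occur once. The orthogonal polynomials for \eqref{aw} are the Askey-Wilson polynomials $p_n(x;a,b,c,d|q)$ (see \cite{AW}; the values $\pm1$ follow by continuity). By \cite[(14.1.9)]{KLS},
\begin{equation}\label{shift}
\dq^2p_n(x;a,b,c,d|q)\ \text{ is a nonzero multiple of }\ p_{n-2}(x;qa,qb,qc,qd|q).
\end{equation}
Ismail proposed the following answer to the second order version of Askey's question.

\begin{conjecture}\cite[Conjecture 24.7.9]{Ism}\label{conj}
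The Askey-Wilson polynomials and their special cases are the only orthogonal polynomials for which
\begin{equation}\label{ism}
\pi(x)\dq^2P_n(x)=\sum_{j=-r}^{s}a_{n,n+j}P_{n+j}(x)
\end{equation}
holds for all $n$ with a nonzero polynomial $\pi$ of degree at most $4$.
\end{conjecture}

Kenfack Nangho and Jordaan \cite[Theorem 3.2, Corollary 3.3]{KJ} proved that if \eqref{ism} holds for all $n\ge2$ with $r=s=2$ and $a_{n,n-2}\ne0$, then the $P_n$ are Askey-Wilson polynomials or special or limiting cases of them. Castillo and Mbouna \cite{CM1} reached the same conclusion when $\{\dq^kP_n\}_{n\ge k}$ is orthogonal for some $k$. The three-term relation for $\dq$ was solved by Castillo, Mbouna and Petronilho \cite{CMP}. For longer sums Conjecture \ref{conj} is false. This was shown by Castillo and Mbouna \cite{CM2}, who also characterized first order structure relations by equations of Pearson type, in the manner of Maroni. In the other direction, Magnus \cite{Mag} and Witte \cite{Wit} derived difference relations for the polynomials from a Pearson equation for the weight.

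All of these characterizations assume a relation for every $n$, with one polynomial $\pi$. The aim of this paper is to show that far less is needed, and to find the solutions of \eqref{ism} that the conjecture misses.

In \S\ref{s3} we prove that, for a positive weight on a bounded interval, the five-term relation at \emph{any infinite set of degrees} forces an Askey-Wilson weight (Theorem \ref{main}). The polynomial $\pi$ may change with $n$, no coefficient is assumed to be nonzero, and $\dq^2$ may be replaced by any power of $\dq$. Finitely many degrees cannot suffice, since they involve only finitely many moments. The theorem also fails for unbounded intervals and in the presence of one point mass (Proposition \ref{sharp}).

In \S\ref{s4} we treat all measures of bounded support, for which pairs of consecutive degrees take the place of single degrees (Theorem \ref{pairs} and Corollary \ref{five}). We obtain the measures with a structure relation explicitly (Theorem \ref{measures}), which is the counterpart for $\dq$ of the result of Bonan, Lubinsky and Nevai. Finally we list the weights that satisfy \eqref{ism} for a given $\pi$ and $r$ (Theorem \ref{list}).

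The method is asymptotic. For large $n$, one of the shifts that make up $\dq^kP_n$ is exponentially larger than the others. A single relation therefore becomes, in the limit, a first order $q$-difference equation for the Szeg\H{o} function of the measure.

\section{Preliminaries}
Throughout, $k\ge1$ and $r,s\ge0$ are integers, and
\[t=q^{1/2},\qquad \tau=t^k,\qquad \Lambda=\{-k,-k+2,\dots,k\},\qquad \gamma_j=\frac{t^j-t^{-j}}{t-t^{-1}}.\]
On $[-1,1]$ we write $x=\cos\theta$ and $z=e^{i\theta}$. The measure $dx/\sqrt{1-x^2}$ is denoted by $d\theta$, and $\nu$ is its multiple of total mass one. Outside lists of Askey-Wilson parameters, $c$ denotes a nonzero constant that may change from line to line.

Put $\delta(z)=x(tz)-x(z/t)$. Since $x(t^jz)-x(t^{-j}z)=\gamma_j\delta(z)$, the recursion for divided differences gives
\begin{equation}\label{dk}
(\dq^kf)(x(z))=\sum_{l\in\Lambda}A_l(z)\breve f(t^lz),\qquad
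A_l(z)=\frac{\gamma_1\cdots\gamma_k}{\prod_{m\in\Lambda\setminus\{l\}}\bigl(x(t^lz)-x(t^mz)\bigr)}.
\end{equation}
Each $A_l$ has a zero of order $k$ at the origin and no other zero in $\mathbb C$. Its poles are simple and lie among the points $\pm t^j$, $|j|<k$. Moreover
\[A_{-l}(z)=A_l(1/z),\qquad A_k(z)=\frac{c\,z^k}{(z^2;q)_k}.\]
Let $\beta=x(q)$. Then $(y-x(qz))(y-x(z/q))=y^2-2\beta xy+x^2+\beta^2-1$, where $x=x(z)$. Applying \eqref{dk} with $k=2$ to the product of this polynomial in $y$ and $f(y)$ gives
\begin{equation}\label{conic}
\dq^2(x^2f)-2\beta x\,\dq^2(xf)+(x^2+\beta^2-1)\dq^2f=\gamma_2f.
\end{equation}

We call a degree $n\ge k$ \emph{admissible} (for $k,r,s$) if there is a nonzero polynomial $\pi_n$ with
\begin{equation}\label{adm}
\pi_n(x)\dq^kP_n(x)=\sum_{j=-r}^{s}a_{n,n+j}P_{n+j}(x).
\end{equation}
This means that $\deg\pi_n\le s+k$ and
\begin{equation}\label{orth}
\int p\,\pi_n\,\dq^kP_n\,d\mu=0\qquad\text{for all polynomials $p$ with }\deg p<n-r.
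\end{equation}
The real and imaginary parts of $\pi_n$ satisfy these conditions separately, so we always take $\pi_n$ real.

We use the following classical facts.
\begin{itemize}
\item[(F1)] The zeros of $P_n$ are simple, lie in the convex hull of $\supp\mu$ and interlace with those of $P_{n-1}$. The ratio $P_{n-1}/P_n$ is the Stieltjes transform $\int d\rho(y)/(x-y)$ of a probability measure $\rho$ on these zeros. An interval disjoint from $\supp\mu$ contains at most one zero. If $\supp\mu$ is bounded, then $a_n$ and $b_n$ are bounded, and every neighbourhood of a point of $\supp\mu$ contains a zero of $P_n$ for all large $n$ \cite[Chapters III and VI]{Sze}.
\item[(F2)] (Rakhmanov, Denisov \cite{Den}.) If the set of non-isolated points of $\supp\mu$ is $[-1,1]$, the support is bounded and $\mu'>0$ almost everywhere on $[-1,1]$, then $a_n\to0$ and $b_n\to\frac14$.
\item[(F3)] (Nevai \cite[Chapter 4]{Nev}.) If $a_n\to0$ and $b_n\to\frac14$, then $\breve P_{n+1}(z)/\breve P_n(z)\to1/(2z)$ for small $z\ne0$, and for continuous $\varphi$
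\[\frac{1}{d_n}\int\varphi P_{n+i}P_{n+j}\,d\mu\to2^{-i-j}\int\varphi\cos((i-j)\theta)\,d\nu .\]
\item[(F4)] Let $a_n\to0$ and $b_n\to\frac14$. Let $y_n$ satisfy \eqref{ttrr} with $x=x(\zeta)$ for large $n$ and not be eventually zero. If $|\zeta|\ne1$, then $y_n/y_{n-1}$ tends to $\zeta/2$ or $1/(2\zeta)$, by Poincar\'e's theorem \cite[\S8.2]{Ela}. If $|\zeta|=1$, then $(|y_n|+|y_{n-1}|)^{1/n}\to\frac12$, because the transfer matrices tend to a matrix whose two eigenvalues have modulus $\frac12$.
\end{itemize}

Finally we record the usual summation by parts. If $W$ is meromorphic on $\mathbb C\setminus\{0\}$ and $W(z)=W(1/z)$, put, for a polynomial $p$,
\begin{equation}\label{R}
\cR p=\sum_{l\in\Lambda}B_l(z)\,\breve p(t^{-l}z),\qquad B_l(z)=\frac{W(t^{-l}z)A_l(t^{-l}z)}{W(z)}.
\end{equation}
The substitution $z\to1/z$ exchanges the terms $l$ and $-l$, so $\cR p$ is a meromorphic function of $x$.

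\begin{lemma}\label{parts}
Let $\mu$ be the sum of $W(e^{i\theta})\,d\theta$ and finitely many point masses. Suppose that each $\breve p\,WA_l$ is holomorphic on $\tau\le|z|\le1/\tau$, and that $p$ and $\cR p$ vanish at the mass points. Then $\int p\,\dq^kf\,d\mu=\int f\,\cR p\,d\mu$ for every polynomial $f$.
\end{lemma}
\begin{proof}
The masses contribute to neither side. Write the left side as half the integral over the unit circle and insert \eqref{dk}. In the term with index $l$, move the contour to $|z|=t^{-l}$ and replace $z$ by $t^{-l}z$.
\end{proof}

\section{Proving the characterization from infinitely many degrees}\label{s3}
We begin with a lemma showing that admissible degrees force asymptotics of Szeg\H{o} type, with no assumption on $\mu$ except bounded support. Define the polynomials
\[G_n(z)=(2z)^n\breve P_n(z)=\prod_{i=1}^n(1-2x_{n,i}z+z^2),\qquad H_n(z)=(2\tau z)^n(\dq^kP_n)(x(z)),\]
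where the $x_{n,i}$ are the zeros of $P_n$.

\begin{lemma}\label{asy}
Let $\supp\mu$ be bounded and let $\mathcal N$ be an infinite set of admissible degrees. Then $\supp\mu$ is the union of $[-1,1]$ and a finite set. After scaling the $\pi_n$, the following hold along a subsequence of $\mathcal N$.
\begin{itemize}
\item[(i)] $\pi_n\to\pi\ne0$, and each $\tau^na_{n,n+j}$ has a finite limit $\alpha_j$.
\item[(ii)] $G_n(z)\to g(z)$ and $H_n(z)\to A_k(z)g(\tau z)$ locally uniformly in $|z|<1$, where $g$ has real Taylor coefficients and $g(0)=1$.
\item[(iii)] With $f(z)=(1-x(z)^2)A_k(z)g(\tau z)$, uniformly on $|z|=1$,
\[(2\tau)^n(1-x^2)\,\dq^kP_n(x)=z^{-n}f(z)+z^nf(1/z)+o(1).\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\supp\mu\subset[-L,L]$, and scale $\pi_n$ so that its largest coefficient has modulus one. By \eqref{dk} and \eqref{adm},
\begin{equation}\label{H}
H_n(z)=\sum_{l\in\Lambda}t^{(k-l)n}A_l(z)G_n(t^lz),\qquad \breve\pi_nH_n=\kappa_n\breve h_nG_n,
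\end{equation}
where
\[\kappa_n=\tau^n\max_j|a_{n,n+j}|,\qquad h_n=\sum_{j=-r}^se_{n,j}\frac{P_{n+j}}{P_n},\qquad e_{n,j}=\frac{\tau^na_{n,n+j}}{\kappa_n}.\]
By (F1) we can pass to a subsequence along which $\pi_n\to\pi\ne0$, the $e_{n,j}$ converge, and, for each integer $j$, $P_{n+j}/P_n$ converges locally uniformly off $[-L,L]$ to a function $m_j$ with $m_j(x)\sim x^j$ at infinity. The $m_j$ are linearly independent and $\max_j|e_{n,j}|=1$, so $h_n\to h\not\equiv0$.

\medskip\noindent Step 1: convergence near the origin. For small $z$ we have $|\log G_n(t^lz)|\le Cn|z|$. For $l<k$ we have $t^{(k-l)n}\le q^n$, and $A_l/A_k$ is bounded near $0$. Hence, for small $\varepsilon$,
\[H_n(z)=A_k(z)G_n(\tau z)(1+o(1))\qquad\text{uniformly on }|z|=\varepsilon.\]
Choose $\varepsilon$ so that $\breve\pi$ has no zero on this circle, and put $\rho_n(z)=G_n(\tau z)/G_n(z)$. By \eqref{H}, $\rho_n/\kappa_n\to\breve h/(\breve\pi A_k)$ uniformly on the circle. The functions $\rho_n/\kappa_n$ are holomorphic and have no zeros in $|z|\le\varepsilon$. So they converge there to a function that is not identically zero and, by Hurwitz's theorem, has no zero in $|z|<\varepsilon$. As $\rho_n(0)=1$, the numbers $\kappa_n$ have a finite positive limit, which proves (i). The functions $\log\rho_n$ vanish at $0$ and converge locally uniformly in $|z|<\varepsilon$. By the Schwarz lemma, the same is true of
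\[\log G_n(z)=-\sum_{j\ge0}\log\rho_n(\tau^jz).\]

\medskip\noindent Step 2: the dominant term. In terms of the Chebyshev polynomials $T_j$,
\[\log G_n(z)=-2\sum_{j\ge1}\frac{z^j}{j}\sum_{i=1}^nT_j(x_{n,i}).\]
Thus $\frac1n\sum_iT_j(x_{n,i})\to0$ for each $j\ge1$, and the normalized zero counting measures tend weakly to $\nu$. By (F1), $[-1,1]\subset\supp\mu$. The function $\log|1-2xz+z^2|$ is upper semicontinuous in $(x,z)$, and its integral against $\nu$ is $2\log\max(1,|z|)$. Therefore $|G_n(z)|\le e^{o(n)}\max(1,|z|)^{2n}$ uniformly on compact sets, and
\begin{equation}\label{small}
t^{(k-l)n}|G_n(t^lz)|\le e^{o(n)}\max\bigl(t^{k-l},\,t^{k+l}|z|^2\bigr)^n.
\end{equation}
For $l<k$ and $|z|<1$ this is exponentially small. The function $H_n(z)-A_k(z)G_n(\tau z)$ is holomorphic in $|z|<1$, so the maximum principle on circles that avoid the poles of the $A_l$ gives
\begin{equation}\label{dom}
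H_n(z)-A_k(z)G_n(\tau z)\to0\qquad\text{locally uniformly in }|z|<1.
\end{equation}

\medskip\noindent Step 3: convergence in the unit disc. Suppose that $G_n\to g$ locally uniformly in $|z|<\varrho\le1$, and let $\eta<\varrho'=\min(1,\varrho/\tau)$. By \eqref{dom}, $H_n\to A_k(z)g(\tau z)$ in $|z|<\varrho'$. Let $Z(\eta)$ be the number of zeros of this limit in $|z|\le\eta$. For large $n$ the polynomial $\dq^kP_n$ has at most $Z(\eta)$ zeros in $I_\eta=\{x\in\mathbb R:|x|\ge x(\eta)\}$.

By \eqref{ttrr} and \eqref{adm}, $\pi_n\dq^kP_n=U_nP_n+V_nP_{n-1}$ with real polynomials $U_n,V_n$ of degree at most $r+s$. If $V_n=0$, every zero of $P_n$ is a zero of the left side. Otherwise, by interlacing, the left side changes sign between two consecutive zeros of $P_n$ unless $V_n$ vanishes on the closed interval between them. In both cases
\begin{equation}\label{count}
P_n\text{ has at most }Z(\eta)+C\text{ zeros in }I_\eta\text{ for large }n,
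\end{equation}
where $C$ depends only on $k,r,s$. By interlacing, the $P_{n+j}$ with $-r\le j\le s$ also have a bounded number of zeros in $I_\eta$.

Every subsequence has a further one along which these zeros converge to a finite set. Along it, (F1) and \eqref{ttrr} show that $\breve h_n$ is locally bounded in $0<|z|<\eta$ outside a finite set. By Vitali's theorem it converges there to a continuation of $\breve h\not\equiv0$. So $G_n=\breve\pi_nH_n/(\kappa_n\breve h_n)$ is bounded on circles with radii arbitrarily close to $\eta$, and hence inside them. It follows that $G_n$ is locally bounded in $|z|<\varrho'$, and so converges there. Starting from Step 1 and repeating this finitely often, we obtain (ii).

\medskip\noindent Step 4: conclusion. The function $A_k(z)g(\tau z)$ has finitely many zeros in $|z|<1$, so the bound \eqref{count} is uniform in $\eta<1$. By (F1), $\supp\mu\setminus[-1,1]$ is finite. On $|z|=1$ the functions $(1-x^2)A_l$ are bounded, and \eqref{small} tends to zero for $|l|<k$. For $l=-k$ we have $\tau^{2n}G_n(z/\tau)=z^{2n}G_n(\tau/z)$. Now (iii) follows from \eqref{H} and (ii).
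\end{proof}

Let $\cW$ be the class of measures that are the sum of $w(x)\,dx$, with $w$ a positive weight on a bounded interval, and finitely many point masses (possibly none). In the next two lemmas, $n$ runs through the subsequence of Lemma \ref{asy}.

\begin{lemma}\label{weight}
Let $\mu\in\cW$ have infinitely many admissible degrees. Then the interval is $(-1,1)$, the numbers $4^nd_n$ have a finite positive limit, $g$ is meromorphic on $\mathbb C$, the function $g(z)/g(\tau z)$ is rational, and
\begin{equation}\label{W}
w(x)\,dx=W(e^{i\theta})\,d\theta,\qquad W(z)=\frac{c}{g(z)g(1/z)}.
\end{equation}
If $\mu$ has no point masses and the zeros of $\pi$ are $x(u_1),\dots,x(u_M)$ with $0<|u_j|\le1$, then
\begin{equation}\label{g}
g(z)=\frac{(u_1z,\dots,u_Mz;\tau)_\infty}{(z^2;q)_\infty\,(v_1z,\dots,v_Kz;\tau)_\infty}
\end{equation}
for some $K$ with $0\le K\le r-k$ and some $v_i$ with $0<|v_i|\le1$.
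\end{lemma}

\begin{proof}
The interval is $(-1,1)$ by Lemma \ref{asy}, so (F2) and (F3) apply. Letting $n\to\infty$ in the second equation of \eqref{H} gives
\begin{equation}\label{fe}
\breve\pi(z)A_k(z)g(\tau z)=\sigma(z)g(z),\qquad \sigma(z)=\sum_{j=-r}^s\alpha_j(2z)^{-j}\not\equiv0.
\end{equation}
This equation continues $g$ meromorphically to $\mathbb C$.

Let $\varphi$ be continuous, with compact support in $(-1,1)$ that avoids the mass points. Put $J_n=\int\varphi\,(\tau^n\pi_n\dq^kP_n)^2d\mu$. By \eqref{adm} and (F3),
\[J_n/d_n\to\int\varphi\,|\sigma(e^{i\theta})|^2d\nu.\]
By Lemma \ref{asy}(iii), the Riemann-Lebesgue lemma and \eqref{fe},
\[4^nJ_n\to2\int\varphi\,|\sigma(e^{i\theta})g(e^{i\theta})|^2w\,dx.\]
Both limits are positive when $\varphi\ge0$ and $\varphi\ne0$, so $4^nd_n$ has a finite positive limit. Since $\varphi$ is arbitrary, $|g|^2w\,dx=c\,d\theta$, which is \eqref{W}.

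Suppose that there are no masses. Then $g$ has no zero in $|z|<1$, by Hurwitz's theorem, and none on $|z|=1$, because $w$ is integrable. So $g(\tau z)/g(z)$ has no pole in the closed unit disc and no zero in the open one. By \eqref{fe},
\[\frac{g(\tau z)}{g(z)}=\frac{(z^2;q)_k\,S(z)}{\prod_{j=1}^M(1-u_jz)(1-z/u_j)},\qquad S(z)=c\,z^{M-k}\sigma(z).\]
The left side equals $1$ at $0$, so $S$ is a polynomial of degree at most $M+r-k$ with $S(0)=1$. Let $u$ occur $m\ge1$ times among the $u_j$. If $u\ne\pm1$, then $(u^2;q)_k\ne0$ and $S$ vanishes at $u$ to order at least $m$. If $u=\pm1$, it vanishes to order at least $2m-1\ge m$. Hence
\[S(z)=\prod_{j=1}^M(1-z/u_j)\prod_{i=1}^K(1-v_iz),\qquad K\le r-k,\]
and $|v_i|\le1$ because the quotient has no zero in $|z|<1$. Iteration gives \eqref{g}.
\end{proof}

For $k=r=2$, formula \eqref{g} already gives an Askey-Wilson weight. The next lemma is needed only for $k\ge3$. It extracts the information carried by the terms of \eqref{dk} that were neglected above.

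\begin{lemma}\label{poles}
Under the hypotheses of Lemma \ref{weight}, let $\varrho\in(0,1]$ be the largest number with $\supp\mu\subset[-x(\varrho),x(\varrho)]$. The functions
\[C_l(z)=\breve\pi(z)\frac{W(z)}{W(t^lz)},\qquad l\in\Lambda,\]
are all holomorphic at $z_0$ in each of the following cases:
\begin{itemize}
\item[(i)] $0<|z_0|<\tau\varrho$;
\item[(ii)] $\mu$ has no point masses, $z_0=\pm\tau$, and $\breve\pi W$ and $C_{-k}$ are holomorphic at $z_0$.
\end{itemize}
Moreover, $g(z)/g(qz)$ is rational.
\end{lemma}

\begin{proof}
Let $Q_n(x)=\int P_n(y)\,d\mu(y)/(x-y)$. Then $P_nQ_n/d_n$ is the Stieltjes transform of the probability measure $P_n^2d\mu/d_n$. It is bounded above and below in modulus on compact sets off the convex hull of $\supp\mu$. Since $g$ has no zero in $|z|<\varrho$, Lemmas \ref{asy} and \ref{weight} give
\begin{equation}\label{Q}
|\breve Q_n(z)|\asymp|z/2|^n\qquad\text{on compact subsets of }0<|z|<\varrho.
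\end{equation}

Put $x_0=x(z_0)$ and suppose that some $C_l$ has a pole at $z_0$. Let $m$ be the highest order of a pole at $z_0$ among the functions $W(z)/W(t^lz)$, and let $\Lambda_0$ be the set of $l$ that attain it. Then $\pi$ vanishes at $x_0$ to order less than $m$. In case (ii), $-k\notin\Lambda_0$. So in both cases $|t^lz_0|<\varrho$ for $l\in\Lambda_0$.

Let $i$ be the least integer such that $|\pi_n^{(i)}(x_0)|^{1/n}$ does not tend to $0$. Since $\pi_n\to\pi$, we have $i<m$. Pass to a subsequence with $|\pi_n^{(i)}(x_0)|\ge\eta^n$, where $0<\eta<1$, and fix a positive $\varepsilon<\eta\tau|z_0|$. Let $\tilde\pi_n$ be $\pi_n$ with its Taylor terms of order less than $i$ at $x_0$ removed. The removed terms decay faster than any exponential, and $\dq^kP_n$ grows at most exponentially on $\supp\mu$. So \eqref{orth} gives, for each fixed polynomial $p$,
\begin{equation}\label{tiny}
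\int p\,\tilde\pi_n\,\dq^kP_n\,d\mu=O((\varepsilon/2)^n).
\end{equation}

Choose $p$ with a zero of order exactly $m-1-i$ at $x_0$, and with zeros of sufficiently high order at those of the following finitely many points that differ from $x_0$:
\begin{itemize}
\item the mass points, and $x(\zeta)$ for each pole $\zeta$ of some $WA_l$ in $\tau\le|\zeta|\le1/\tau$;
\item $x(t^{-l}\zeta)$, where $\varepsilon\le|\zeta|\le1$ and either $\zeta$ is a pole of $B_l$ or $x(\zeta)$ is a mass point.
\end{itemize}
The product $p\tilde\pi_n$ vanishes at $x_0$ to order exactly $m-1$, which is at least the order of $\pi$. In both cases, therefore, Lemma \ref{parts} applies to $p\tilde\pi_n$.

In $\varepsilon\le|z|\le1$, the term with index $l$ of $\varphi_n=\cR(p\tilde\pi_n)$ can have a pole only at $t^lz_0$ or $t^l/z_0$. The second point lies in this annulus only in case (ii) with $l=k$. That term is the reflection of the term $l=-k$, and it is holomorphic there because $C_{-k}$ is holomorphic at $z_0$. Also $A_l(z_0)\ne0,\infty$. Hence, on and inside the ellipse $\Gamma=\{x(z):|z|=\varepsilon\}$, the poles of $\varphi_n$ are exactly the points $x(t^lz_0)$, $l\in\Lambda_0$. They are simple, with residues $c_l\pi_n^{(i)}(x_0)$, where $c_l\ne0$ does not depend on $n$. The $\varphi_n$ are uniformly bounded on $\Gamma$. Integrating $\varphi_nQ_n$ over $\Gamma$ and using \eqref{Q}, we get
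\[\int\varphi_nP_n\,d\mu=-\pi_n^{(i)}(x_0)\sum_{l\in\Lambda_0}c_l\breve Q_n(t^lz_0)+O((\varepsilon/2)^n).\]
By \eqref{Q} the smallest $l$ dominates the sum, so the modulus of the right side is at least a positive constant times $(\eta\tau|z_0|/2)^n$. By Lemma \ref{parts} this contradicts \eqref{tiny}.

Finally let $N(z)=g(z)/g(qz)$. The function $C_{-k}$ is rational, and $C_{2-k}/C_{-k}=W(z/\tau)/W(qz/\tau)$. By (i), $W(z)/W(qz)=N(1/(qz))/N(z)$ has no poles in a punctured neighbourhood of $0$. So $N$ has finitely many poles. The product
\[N(z)N(qz)\cdots N(q^{k-1}z)=g(z)/g(\tau^2z)\]
is rational, so $N$ also has finitely many zeros. Thus $N$ is a rational function times $e^{\chi}$, with $\chi$ entire and $\chi(0)=0$. The same product shows that $\sum_{j<k}\chi(q^jz)=0$, whence $\chi=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\{P_n\}_{n=0}^\infty$ be the monic orthogonal polynomials for a positive weight $w$ on a bounded interval. Then the following statements are equivalent.
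\begin{enumerate}
\item[(a)] For infinitely many $n$ there is a nonzero polynomial $\pi_n$ with
\[\pi_n(x)\dq^2P_n(x)=\sum_{j=-2}^{2}a_{n,n+j}P_{n+j}(x).\]
\item[(b)] For some $k\ge1$ and infinitely many $n$ there is a nonzero polynomial $\pi_n$ with
\[\pi_n(x)\dq^kP_n(x)=\sum_{j=-k}^{k}a_{n,n+j}P_{n+j}(x).\]
\item[(c)] The interval is $(-1,1)$ and $w$ is almost everywhere equal to an Askey-Wilson weight.
\item[(d)] The relation in (a) holds for all $n\ge2$, with one polynomial $\pi$ of degree at most $4$ and with $a_{n,n-2}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (d)$\Rightarrow$(a)$\Rightarrow$(b). We prove (b)$\Rightarrow$(c) in Step 1 and (c)$\Rightarrow$(d) in Step 2.

\medskip\noindent Step 1: Apply Lemma \ref{weight} with $r=s=k$. Then $M\le2k$ and $K=0$, so
\[g(z)=\frac{E(z)}{(z^2;q)_\infty},\qquad E(z)=(u_1z,\dots,u_Mz;\tau)_\infty.\]
We claim that $E(z)/E(qz)$ has no poles. Since $\breve\pi(z)=c\prod_j(1-u_jz)(1-u_j/z)$, we have
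\[\breve\pi(z)W(z)=c\,\frac{(z^2,z^{-2};q)_\infty}{E(\tau z)E(\tau/z)},\qquad
C_l(z)=c\,z^{2l}\,\frac{1-z^2}{1-q^lz^2}\,\frac{E(t^lz)E(t^{-l}/z)}{E(\tau z)E(\tau/z)}.\]
Let $E(\zeta)=0$, so that $|\zeta|\ge1$, and put $z_0=\tau/\zeta$. If $|\zeta|>1$, we are in case (i) of Lemma \ref{poles}. If $|\zeta|=1$, then $\zeta=\pm1$ and the zero is simple, because $g$ has no zero on the unit circle. The two formulas then show that we are in case (ii). So $C_{2-k}$ is holomorphic at $z_0$. For $l=2-k$, the factors $1-z^2$, $1-q^lz^2$, $E(t^lz)$ and $E(\tau z)$ do not vanish at $z_0$. Hence $E(\tau/(qz))/E(\tau/z)$ is holomorphic at $z_0$, that is, $E(z)/E(qz)$ is holomorphic at $\zeta/q$. This proves the claim.

By Lemma \ref{poles}, $N(z)=E(z)/E(qz)$ is rational, so it is a polynomial. From
\[N(z)N(qz)\cdots N(q^{k-1}z)=\prod_{j=1}^M(1-u_jz)(1-\tau u_jz)\]
its degree is $2M/k\le4$. It is real and has no zero in $|z|<1$. Thus $N(z)=(1-az)(1-bz)(1-cz)(1-dz)$, with parameters in the closed unit disc that are real or in conjugate pairs, and $E(z)=(az,bz,cz,dz;q)_\infty$. We have seen that the only possible zeros of $E$ on the unit circle are simple zeros at $\pm1$. So \eqref{W} is (c).

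\medskip\noindent Step 2: This implication is known \cite{KJ}. Let $\pi(x)$ be the product of $1-2ux+u^2$ over $u=a,b,c,d$. Then $\pi(x)w(x;a,b,c,d)=w(x;qa,qb,qc,qd)$. By \eqref{shift}, $\pi\dq^2P_n$ is orthogonal to $P_m$ for $m<n-2$ but not for $m=n-2$.
\end{proof}

The next proposition shows that neither hypothesis on the measure can be dropped.

\begin{proposition}\label{sharp}
There are orthogonal polynomials that satisfy \eqref{ism} with $r=s=2$, a fixed $\pi$ and $a_{n,n-2}\ne0$ for all odd $n\ge3$, but are not Askey-Wilson polynomials or special or limiting cases of them. The measure can be chosen to be
\begin{itemize}
\item[(i)] a positive weight on $(-1,1)$ together with one point mass, or
\item[(ii)] a positive weight on $\mathbb R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu_0$ be a measure for the polynomials $P_n^0$ with $a_n=0$ and
\[\text{(i)}\quad b_n=\tfrac14(1-q^n),\qquad\qquad\text{(ii)}\quad b_n=\tfrac14(q^{-n}-1)(4q^{1-n}-1).\]
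These are the continuous $q$-Hermite polynomials, and the Al-Salam-Chihara polynomials in base $q^{-1}$ with parameters $\pm2i$ \cite[\S14.26, \S14.8]{KLS}. Let $\sq$ be the averaging operator, $(\sq f)(x(z))=\frac12(\breve f(tz)+\breve f(z/t))$. The operators $\dq$ and $\sq$ are unchanged by $q\to q^{-1}$. So both families satisfy the five-term relation with $a_{n,n-2}\ne0$, with $\pi=1$ and $\pi=16x^2+9$ respectively. Each family also consists of eigenfunctions of an operator $L_0=\phi_0\dq^2+x\sq\dq$, $\deg\phi_0\le2$, with nonzero eigenvalues for $n\ge1$.

Let $\mu$ be $\mu_0$ plus a unit mass at $0$. For odd $n$, both $P_n^0$ and $\dq^2P_n^0$ vanish at $0$. Hence $P_n=P_n^0$, and $\int p\,\pi\dq^2P_n$ is the same for $\mu$ as for $\mu_0$, for every $p$. This gives the relation for odd $n$.

Askey-Wilson polynomials and their special and limiting cases are eigenfunctions of a nonzero operator $L=\phi\dq^2+\psi\sq\dq$ with $\deg\phi\le2$ and $\deg\psi\le1$ \cite[Theorem 20.1.3]{Ism}. Suppose that the $P_n$ are. Since $P_1=x$, $\psi$ is a multiple of $x$, so $L$ differs from a multiple of $L_0$ by an operator $\phi_1\dq^2$ with eigenfunctions $P_3$ and $P_5$. If $\phi_1\ne0$, it is a quadratic that divides $P_3$ and $P_5$, and hence $xP_4$. This is impossible, as $P_3$ and $P_4$ are coprime. So $L$ is a multiple of $L_0$. But $P_2-P_2^0$ is a nonzero constant, so $P_2$ is not an eigenfunction of $L_0$. This contradiction completes (i).

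In case (ii), $b_n/b_{n+1}\to q^2$. So the values at $0$ of the orthonormal polynomials of the first and second kind for $\mu_0$ are square summable, and $\mu_0$ is indeterminate \cite{Akh}. Then $\mu$ is indeterminate too. In Nevanlinna's parametrization of the measures with the moments of $\mu$ \cite{Akh}, the constant parameter $i$ gives a density proportional to $1/(B^2+D^2)$, where $B$ and $D$ are real entire functions without common zeros. This is a positive weight on $\mathbb R$ with the same polynomials $P_n$.
\end{proof}

\section{General measures and structure relations of any length}\label{s4}
By Proposition \ref{sharp}, single degrees are not enough for a general measure. In this section we show that pairs are, and we determine the solutions. An \emph{admissible pair} consists of two admissible degrees $n-1$ and $n$, with possibly different polynomials $\pi_{n-1}$ and $\pi_n$.

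\begin{lemma}\label{pairlemma}
If $\supp\mu$ is bounded and there are infinitely many admissible pairs, then $\mu\in\cW$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{asy} to the degrees $n$, and then to the degrees $n-1$ along the subsequence obtained. Let $\pi,g$ and $\tilde\pi,\tilde g$ be the limits, and put $F_n=(2\tau)^n(1-x^2)\dq^kP_n$. Uniformly on $|z|=1$,
\[F_n=z^{-n}f(z)+z^n\overline{f(z)}+o(1),\qquad F_{n-1}=z^{-n}\tilde f(z)+z^n\overline{\tilde f(z)}+o(1),\]
where $\tilde f(z)=z(1-x^2)A_k(z)\tilde g(\tau z)$. Both $zf$ and $z\tilde f$ are holomorphic on the closed unit disc. We have $\tilde f/f=m_{-1}(x(\tau z))/(2\tau)$, where $m_{-1}=\lim P_{n-1}/P_n$ is the Stieltjes transform of a probability measure. For $|z|=1$ and $z\ne\pm1$, the point $x(\tau z)$ is not real, and so $\tilde f/f$ is not real.

Let $\Pi\ne0$ be a real polynomial that vanishes on $\supp\mu\setminus[-1,1]$, and let $j_0=\deg\Pi+r+s+k+4$. If $\varphi$ is a polynomial in $z$ divisible by $z^{j_0}$, then for large $n$ the function $p_\varphi=z^{-n}\varphi(z)+z^n\varphi(1/z)$ is a polynomial in $x$ of degree at most $n-j_0$. For two such polynomials $\varphi$ and $\psi$, \eqref{orth} gives
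\[\int_{[-1,1]}\Pi\,\pi_n\pi_{n-1}\,(F_np_\varphi-F_{n-1}p_\psi)\,d\mu=0.\]
Fix $j>j_0$, and take for $\varphi$ and $\psi$ Taylor polynomials of $z^j\tilde f$ and $z^jf$ that approximate them within $\varepsilon$ on the unit circle. The terms containing $z^{\pm2n}$ cancel up to $O(\varepsilon)$, and
\[F_np_\varphi-F_{n-1}p_\psi=-4\operatorname{Im}(\bar f\tilde f)\sin j\theta+O(\varepsilon)+o(1).\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
\[\int_{[-1,1]}Y(\theta)\sin j\theta\,d\mu=0\quad(j>j_0),\qquad Y=\Pi\,\pi\tilde\pi\operatorname{Im}(\bar f\tilde f).\]
The odd extension of $Y\,d\mu$ to the unit circle thus has finitely many nonzero Fourier coefficients. So $Y\,d\mu=T(\theta)\,d\theta$ with a sine polynomial $T$. The function $Y$ is real analytic and not identically zero, so it has finitely many zeros on the circle. Away from them, $d\mu=(T/Y)\,d\theta$ on $[-1,1]$. Finally $T\ne0$, because $\supp\mu$ is infinite.
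\end{proof}

\begin{theorem}\label{measures}
Let $\supp\mu$ be bounded. Put $q_k=q$ for even $k$ and $q_k=q^{1/2}$ for odd $k$. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] For some $r$ and $s$ there are infinitely many admissible pairs.
\item[(b)] For some $r$, $s$ and one nonzero polynomial $\pi$, relation \eqref{adm} holds with $\pi_n=\pi$ for all $n$.
\item[(c)] The measure $\mu$ is the sum of finitely many point masses, placed anywhere, and a finite measure on $[-1,1]$ of the form
\[c\left|\frac{(v_1e^{i\theta},\dots,v_Ke^{i\theta};q_k)_\infty}{(u_1e^{i\theta},\dots,u_Me^{i\theta};q_k)_\infty}\right|^2d\theta,\]
where the finite lists $(u_j)$ and $(v_i)$ are closed under complex conjugation.
\end{enumerate}
If $\mu\in\cW$, then pairs may be replaced by single degrees in (a).
\end{theorem}

\begin{proof}
Clearly (b)$\Rightarrow$(a), and (a) gives $\mu\in\cW$ by Lemma \ref{pairlemma}. Let $\mu\in\cW$ have infinitely many admissible degrees. By Lemmas \ref{weight} and \ref{poles}, both $g(z)/g(\tau z)$ and $g(z)/g(qz)$ are rational. Hence $g(z)/g(q_kz)$ is a real rational function equal to $1$ at $0$, say $\prod_j(1-u_jz)/\prod_i(1-v_iz)$. Iteration and \eqref{W} give (c).

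Assume (c), and let $W(z)=c\prod_i(v_iz,v_i/z;q_k)_\infty/\prod_j(u_jz,u_j/z;q_k)_\infty$. Each $t^l$, $l\in\Lambda$, is an integer power of $q_k$, so the $B_l$ in \eqref{R} are rational. Let $\pi$ vanish to sufficiently high order at the mass points, at $x(\zeta)$ for the poles $\zeta$ of the $WA_l$ in $\tau\le|\zeta|\le1/\tau$, and at $x(t^{-l}\zeta)$ whenever $\zeta\ne0$ is a pole of $B_l$ or $x(\zeta)$ is a mass point. For every polynomial $p$, Lemma \ref{parts} then applies to $\pi p$, and $\cR(\pi p)$ is a polynomial of degree at most $\deg p+r$ with $r$ independent of $p$. This gives \eqref{orth} for all $n$.
\end{proof}

In Theorem \ref{measures} the data $\pi$ and $r$ of (b) may differ from those of (a). We now show that for the relation of Conjecture \ref{conj} they are preserved.

\begin{theorem}\label{pairs}
Fix $r$, $s$ and a nonzero polynomial $\pi$. Relation \eqref{ism} holds for all $n$ in each of the following cases:
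\begin{itemize}
\item[(i)] $\supp\mu$ is bounded and \eqref{ism} holds for infinitely many pairs of consecutive degrees;
\item[(ii)] $\mu$ is arbitrary, $s\le r$, and \eqref{ism} holds for infinitely many runs of four consecutive degrees.
\end{itemize}
\end{theorem}

\begin{proof}
In case (ii) we have $\deg\pi\le r+2$. Suppose that \eqref{ism} holds at the degrees $m-1,\dots,m+2$, where $m\ge2$. Take $f=P_m$ in \eqref{conic}, multiply by $\pi$, and expand $xP_m$ and $x^2P_m$ by \eqref{ttrr}. Every term except $b_mb_{m-1}\pi\dq^2P_{m-2}$ is known to be orthogonal to the polynomials of degree less than $m-2-r$. So \eqref{ism} holds at $m-2$, and by induction at all lower degrees.

Consider case (i). By Theorem \ref{measures} and (F2), $a_n\to0$ and $b_n\to\frac14$. For polynomials $p$ and $f$ put $\Xi_p(f)=\int p\,\pi\,\dq^2f\,d\mu$. By \eqref{conic},
\begin{equation}\label{xi}
\Xi_p(x^2f)-2\beta\,\Xi_{xp}(xf)+\Xi_{(x^2+\beta^2-1)p}(f)=\gamma_2\int p\,\pi f\,d\mu.
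\end{equation}
Call a functional \emph{finite} if it vanishes on $P_m$ for all large $m$. Equivalently, it is integration against a polynomial multiple of $\mu$.

\medskip\noindent Step 1: every $\Xi_p$ is finite. By Theorem \ref{measures} there is a polynomial $\Pi\ne0$ such that $\Xi_p$ is finite for all multiples $p$ of $\Pi$. Take such a $\Pi$, with complex coefficients, of least degree, and suppose that it is not constant. Write $\Pi=(x-x_0)p$ and $x_0=x(z_0)$. By minimality $\Xi_p$ is not finite, so $\xi_m=\Xi_p(P_m)$ is not eventually zero. By hypothesis, $\xi_{n-1}=\xi_n=0$ for infinitely many $n$.

Define $(Jy)_m=y_{m+1}+a_my_m+b_my_{m-1}$ and $x_\pm=x(q^{\pm1}z_0)$. The functionals $\Xi_{xp}-x_0\Xi_p$ and $\Xi_{x^2p}-x_0^2\Xi_p$ are finite, so \eqref{xi} gives
\[(J-x_+)(J-x_-)\xi=0\qquad\text{at all large indices}.\]
Thus $\xi^\pm=(J-x_\mp)\xi$ satisfies \eqref{ttrr} with $x=x_\pm$ at large indices.

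Suppose that $x_+\ne x_-$. Since $\xi^+-\xi^-=(x_+-x_-)\xi$, the sequences $\xi^+$ and $\xi^-$ agree at infinitely many pairs of consecutive indices. If one of them were eventually zero, so would be the other, and so would $\xi$. Hence (F4) applies to both. If neither $qz_0$ nor $z_0/q$ has modulus one, the ratios $\xi^\pm_m/\xi^\pm_{m-1}$ have the same limit, which forces $x_+=x_-$. If one of them has modulus one, the other does not, and the sequences $(|\xi_m^\pm|+|\xi_{m-1}^\pm|)^{1/m}$ have different limits. Both alternatives are impossible.

Suppose that $x_+=x_-$. Then $z_0=\pm1$ and $x_+$ is real. Take large $n<n'$ such that $\xi$ vanishes at $n-1,n,n'-1,n'$. The operator $J$ is symmetric with respect to the weights $1/d_m$, and the boundary terms vanish, so
\[\sum_{m=n}^{n'-1}\frac{|\xi_m^+|^2}{d_m}=\sum_{m=n}^{n'-1}\frac{\xi_m\,\overline{((J-x_+)\xi^+)_m}}{d_m}=0.\]
Hence $\xi^+$, and then $\xi$, vanishes for $n\le m<n'$. As $n'$ can be arbitrarily large, this is again a contradiction. So $\Pi$ is constant.

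\medskip\noindent Step 2: the length of the relation. We use a recurrence for extreme coefficients, as is done for $\dq$ in the proof of \cite[Theorem 3.1]{CM2}. By Step 1, $\Xi_{x^j}(f)=\int S_jf\,d\mu$ with polynomials $S_j$, and \eqref{xi} reads
\[S_{j+2}-2\beta xS_{j+1}+(x^2+\beta^2-1)S_j=\gamma_2x^j\pi.\]
So $r'=\max_j(\deg S_j-j)$ is finite. Let $y_j$ be the coefficient of $x^{j+r'}$ in $S_j$. Then $y_{j+2}-2\beta y_{j+1}+y_j$ does not depend on $j$, so $y_j$ is a nontrivial linear combination of $1$, $q^j$ and $q^{-j}$. Therefore
\[\Xi_{x^{n-r'}}(P_n)=y_{n-r'}\,d_n\ne0\qquad\text{for all large }n.\]
Since \eqref{orth} holds for infinitely many $n$, we get $r'\le r$. This gives \eqref{orth} for all $n$.
\end{proof}

\begin{corollary}\label{five}
Let $\pi\ne0$, and suppose that \eqref{ism} with $r=s=2$ holds for infinitely many pairs of consecutive degrees if $\supp\mu$ is bounded, or for infinitely many runs of four consecutive degrees otherwise. Then the $P_n$ are Askey-Wilson polynomials or special or limiting cases of them.
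\end{corollary}

\begin{proof}
By Theorem \ref{pairs} the relation holds for all $n$. So $\int\pi\,\dq^2P_m\,\dq^2P_n\,d\mu=0$ for $m\ne n$. If $a_{n,n-2}=0$ for some $n\ge2$, this integral also vanishes for $m=n$. Then the nonzero polynomial $\pi\dq^2P_n$ is orthogonal to all polynomials, which is impossible. So $a_{n,n-2}\ne0$ for all $n\ge2$, and the result of \cite{KJ} quoted in the introduction applies (see also \cite{CM1}).
\end{proof}

Our last theorem replaces Conjecture \ref{conj}, for positive weights on a bounded interval, by the complete list of solutions. The degree of $\pi$ is not restricted.

\begin{theorem}\label{list}
Let $\pi$ be a real polynomial of degree $M$, $0\le M\le s+2$, with zeros $x(u_1),\dots,x(u_M)$, where $0<|u_j|\le1$. The orthogonal polynomials for a positive weight $w$ on a bounded interval satisfy \eqref{ism} for all $n$ if and only if the interval is $(-1,1)$ and
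\begin{equation}\label{sol}
w(x)\,dx=c\left|\frac{(z^2;q)_\infty\,(v_1z,\dots,v_Kz;q)_\infty}{(u_1z,\dots,u_Mz;q)_\infty}\right|^2d\theta,\qquad z=e^{i\theta},
\end{equation}
where the quotient has real Taylor coefficients, $0<|v_i|\le1$, and
\begin{itemize}
\item[(i)] $2M-r-6\le K\le r-2$;
\item[(ii)] $\prod_i(1-v_iz)$ divides $\prod_j(1-u_jz)(1-qu_jz)\prod_i(1-qz/v_i)$;
\item[(iii)] for $v=q^{1/2}$ and for $v=-q^{1/2}$, either $\pi(x(v))=0$ or $v$ occurs an even number of times among the $v_i$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{weight} the form \eqref{sol} is necessary. So let $w$ be an integrable weight of this form, with $g$ and $W$ as in \eqref{g} and \eqref{W} for $k=2$. Scale $\pi$ so that $\breve\pi(z)=\prod_j(1-u_jz)(1-u_j/z)$.

By integrability, $1/g$ is holomorphic on $|z|\le1$. Hence
\[\Phi(z)=\frac{\prod_j(1-u_jz)}{g(z)}=\frac{(z^2;q)_2\prod_i(1-v_iz)}{g(qz)}\]
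is holomorphic on $|z|\le1/q$ and vanishes at $\pm1$ and $\pm1/t$. Since $\breve\pi W=c\,\Phi(z)\Phi(1/z)$, Lemma \ref{parts} applies to $\pi p$ for every polynomial $p$. By the Weierstrass approximation theorem, \eqref{ism} holds for all $n$ if and only if
\begin{equation}\label{crit}
\cR(\pi p)\text{ is a polynomial of degree at most }\deg p+r\text{ for every }p.
\end{equation}
Define
\[R(z)=\frac{\delta(z)\,\breve\pi(qz)W(qz)}{\delta(qz)\,W(z)}=\frac1{q^2z^4}\prod_{j=1}^M(1-u_jz)(1-qu_jz)\prod_{i=1}^K\frac{1-v_i/(qz)}{1-v_iz}\]
and $V(z)=(R(z)-\breve\pi(z))/\delta(tz)$. Since $A_{\pm2}(z)=1/(\delta(z)\delta(t^{\pm1}z))$ and $A_0=-A_2-A_{-2}$, formula \eqref{R} becomes
\[\cR(\pi p)=\frac{Y_p(z)-Y_p(1/z)}{\delta(z)},\qquad Y_p(z)=V(z)\breve p(qz)+\breve\pi(z)\,(\dq p)(x(tz)).\]
In particular, $\cR(\pi x)-x(z/q)\,\cR\pi=\gamma_2V(z)$.

Let the degree of a Laurent polynomial be the largest modulus of its exponents. If \eqref{crit} holds, the last identity shows that $V$ is a Laurent polynomial of degree at most $r+1$. Also $M\le r+2$, because \eqref{conic} and \eqref{ism} make $\pi P_m$ orthogonal to all polynomials of degree less than $m-r-2$. Conversely, these two conditions make $Y_p$ a Laurent polynomial of degree at most $\deg p+r+1$, which gives \eqref{crit}. So \eqref{crit} holds if and only if $M\le r+2$ and $R$ is a Laurent polynomial of degree at most $r+2$ that agrees with $\breve\pi$ at $z=\pm1/t$.

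Now $R$ is a Laurent polynomial exactly when (ii) holds. Its lowest and highest exponents are then $-K-4$ and $2M-K-4$. So the bound on its degree is (i), and (i) implies $M\le r+2$. Finally let $v=\pm t$. At $z=1/v$, the factor $(1-v_i/(qz))/(1-v_iz)$ equals $-1$ if $v_i=v$ and $1$ otherwise, and the other factors of $R$ multiply to $\breve\pi(1/v)=\pi(x(v))$. So the last condition is (iii).
\end{proof}

\begin{remark}
Conjecture \ref{conj} was first disproved in \cite{CM2}. Theorem \ref{list} shows that it fails as soon as $r>2$. Taking $M=K=1$, $u_1=u\in(0,1)$ and $v_1=qu$, we find that
\[\frac{|(e^{2i\theta};q)_\infty|^2}{1-2ux+u^2}\,d\theta\]
satisfies \eqref{ism} with $r=3$ and $\deg\pi=1$. Taking $M=0$, $v_1=v\in[q,1]$ and $v_2=q/v$, we find that
\[|(e^{2i\theta},\,ve^{i\theta},\,qe^{i\theta}/v;q)_\infty|^2\,d\theta\]
satisfies it with $r=4$ and $\pi=1$. Neither is an Askey-Wilson weight. Indeed, for \eqref{aw} the function $W(z)/(z^2,z^{-2};q)_\infty$ has no zeros, and it is either constant or has infinitely many poles.
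\end{remark}

\begin{remark}
For bounded support, the run length two in Corollary \ref{five} is the least possible, by Proposition \ref{sharp}. For unbounded support we have shown that runs of length four suffice and runs of length one do not. We have not decided the lengths two and three in that case.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Akh} N. I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Hafner, New York, 1965.
\bibitem{AC} W. A. Al-Salam and T. S. Chihara, \emph{Another characterization of the classical orthogonal polynomials}, SIAM J. Math. Anal. \textbf{3} (1972), 65--70.
\bibitem{AW} R. Askey and J. Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 319.
\bibitem{BLN} S. Bonan, D. S. Lubinsky and P. Nevai, \emph{Orthogonal polynomials and their derivatives, II}, SIAM J. Math. Anal. \textbf{18} (1987), 1163--1176.
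\bibitem{CM1} K. Castillo and D. Mbouna, \emph{Proof of two conjectures on Askey-Wilson polynomials}, arXiv:2202.02637.
\bibitem{CM2} K. Castillo and D. Mbouna, \emph{Epilegomena to the study of semiclassical orthogonal polynomials}, arXiv:2307.10331.
\bibitem{CMP} K. Castillo, D. Mbouna and J. Petronilho, \emph{A characterization of continuous $q$-Jacobi, Chebyshev of the first kind and Al-Salam Chihara polynomials}, J. Math. Anal. Appl. \textbf{514} (2022), 126358.
\bibitem{Den} S. A. Denisov, \emph{On Rakhmanov's theorem for Jacobi matrices}, Proc. Amer. Math. Soc. \textbf{132} (2004), 847--852.
\bibitem{Ela} S. Elaydi, \emph{An Introduction to Difference Equations}, 3rd ed., Springer, New York, 2005.
\bibitem{Ism} M. E. H. Ismail, \emph{Classical and Quantum Orthogonal Polynomials in One Variable}, Cambridge University Press, Cambridge, 2005.
\bibitem{KJ} M. Kenfack Nangho and K. Jordaan, \emph{A characterization of Askey-Wilson polynomials}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2465--2480; arXiv:1711.03349.
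\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, Berlin, 2010.
\bibitem{Mag} A. P. Magnus, \emph{Associated Askey-Wilson polynomials as Laguerre-Hahn orthogonal polynomials}, Lecture Notes in Math. \textbf{1329}, Springer, Berlin, 1988, 261--278.
\bibitem{Mar} P. Maroni, \emph{Prol\'egom\`enes \`a l'\'etude des polyn\^omes orthogonaux semi-classiques}, Ann. Mat. Pura Appl. \textbf{149} (1987), 165--184.
\bibitem{Nev} P. Nevai, \emph{Orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{18} (1979), no. 213.
\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.
\bibitem{Wit} N. S. Witte, \emph{Semi-classical orthogonal polynomial systems on non-uniform lattices, deformations of the Askey table and analogs of isomonodromy}, arXiv:1204.2328.
\end{thebibliography}

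\end{document}
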